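# Sharp operator-norm homogenization of peridynamic systems in $\mathbb R^d$ and in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Mengesha proved strong resolvent convergence, without a rate, for a periodic peridynamic system in $\mathbb R^d$. We determine the exact order of the error in operator norm for every nonnegative even integrable kernel with finite second moment, with no cone condition. We also treat the volume-constrained and traction-free problems in bounded Lipschitz domains. There we obtain the sharp rate $O(\varepsilon)$ when the third moment is finite. The same method removes the logarithm from the known $L^2$ resolvent estimate for symmetric differential operators in Lipschitz domains.

## 1. Introduction

### 1.1 Setting

Let $\rho\ge0$ be an even function on $\mathbb R^d$ with $0<\int(1+|z|^2)\rho\,dz<\infty$, and put $M_k=\int|z|^k\rho\,dz$. Let $\mu$ be measurable, with
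$$0<\mu_-\le\mu(y,y')=\mu(y',y)=\mu(y+k,y'+k)\le\mu_+\qquad(k\in\mathbb Z^d).$$
We treat two models for $\mathbb R^n$-valued functions:

- the *peridynamic* model, with $n=d$ and $\Pi(z)=z\otimes z/|z|^2$;
- the *scalar* model, with $n=1$ and $\Pi=1$.

Write
$$a(y,z)=\rho(z)\mu(y,y+z)\Pi(z),\qquad a[v]=av\cdot v,\qquad D\phi(x,z)=\frac{\phi(x+\varepsilon z)-\phi(x)}{\varepsilon}.$$
Note that $a(y+z,-z)=a(y,z)$. We consider three problems.

- **(R)** $\Omega=\mathbb R^d$, $d\ge1$, and $D_\Omega=D$.
- **(D)** $\Omega$ is a bounded Lipschitz domain, $d\ge2$, and $D_\Omega\phi=D(1_\Omega\phi)$. This is the volume constraint $\phi=0$ outside $\Omega$.
- **(N)** $\Omega$ is as in (D), and $D_\Omega\phi=1_\Omega(x)1_\Omega(x+\varepsilon z)D\phi$. In this case only, we assume that $\rho>0$ a.e. near the origin **or** that $\partial\Omega$ is $C^1$.

Let $A_\varepsilon$ be the self-adjoint operator on $L^2(\Omega;\mathbb R^n)$ with quadratic form
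$$E_\varepsilon(\phi)=\frac12\iint a(x/\varepsilon,z)[D_\Omega\phi]\,dz\,dx .$$
Thus $A_\varepsilon\phi=-\varepsilon^{-1}\int a(x/\varepsilon,z)D_\Omega\phi\,dz$ and $\|A_\varepsilon\|\le C\varepsilon^{-2}$.

Let $Q=[0,1]^d$. Define the symmetric tensor $\mathcal C$ on $\mathbb R^{n\times d}$ by
$$\mathcal CF:F=\min_{\psi\text{ periodic}}\ \frac12\int_Q\int a(y,z)[Fz+\psi(y+z)-\psi(y)]\,dz\,dy. \tag{1}$$
The mean-zero minimizer is written $\chi(y)F$, and $\chi$ is the *corrector*. Let $A_0=-\operatorname{div}\mathcal C\nabla$, with form domain $H^1_0(\Omega)$ in (D) and $H^1(\Omega)$ otherwise. Put
$$R_\varepsilon=(A_\varepsilon+1)^{-1},\qquad R_0=(A_0+1)^{-1},\qquad \operatorname{Err}(\varepsilon)=\|R_\varepsilon-R_0\|_{L^2\to L^2}.$$

Finally, let $\lambda(x,y)$ be continuous in $x\in\mathbb R^d$, measurable and periodic in $y$, and bounded between two positive constants. Set
$$\lambda_\varepsilon=\lambda(x,x/\varepsilon),\qquad \lambda_0=\Big(\int_Q\frac{dy}{\lambda(x,y)}\Big)^{-1},\qquad \mathbb L^\varepsilon=-\lambda_\varepsilon A_\varepsilon,\qquad \mathbb L^0=-\lambda_0A_0 .$$

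### 1.2 Previous results

**The system.** Scott and Mengesha [1] treat the peridynamic model in case (R), with $\mu(y,y')=\frac12(\mu_1(y)+\mu_1(y'))$. They assume that $\lambda$ is $C^\infty$ in $x$ and that $\operatorname{supp}\rho$ contains a truncated double cone with vertex $0$. They prove that $(m-\mathbb L^\varepsilon)^{-1}\to(m-\mathbb L^0)^{-1}$ strongly for all sufficiently large $m$. I know of no rate for this system.

**The scalar model in $\mathbb R^d$.** Strong convergence is due to Piatnitski and Zhizhina [2]. Piatnitski, Sloushch, Suslina and Zhizhina proved $\operatorname{Err}=O(\varepsilon)$ when $M_3<\infty$ [3], and an $O(\varepsilon^2)$ approximation with correctors when $M_4<\infty$ [4]. Weaker moment conditions are also discussed in [4], and I do not claim the scalar whole-space upper bounds under such conditions as new. Chen, Chen, Kumagai and Wang [5] give high-order expansions with tail-dependent upper bounds for scalar Lévy-type operators with $C^1$ coefficients and smooth data.

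**Nonlocal problems in domains.** Qualitative results include [6] for convolution-type energies and [7] for peridynamics without oscillation. Rates are known for operators of fractional order, whose limit is again nonlocal [8]. I know of no operator-norm rate for (D) or (N) with oscillating coefficients, even for the scalar model in a smooth domain.

**Differential operators.** The rate $O(\varepsilon)$ is known in smooth domains [9], and in Lipschitz domains if the limit solution lies in $H^2$ [10]. For general Lipschitz domains, the estimates of Kenig, Lin and Shen [11] and of Xu [12] lose a power of $\log(1/\varepsilon)$. The optimal rate is noted as open in [13].

### 1.3 New results

For $s=1,2$ define
$$\tau_s(\varepsilon)=\int\rho(z)|z|^2\min(1,\varepsilon|z|)^s\,dz .$$
Then $\tau_2\le\tau_1\to0$ as $\varepsilon\to0$. All estimates below hold for sufficiently small $\varepsilon$, with positive constants independent of $\varepsilon$.

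**Theorem 1.** The following hold for both models.

(a) In case (R),
$$\operatorname{Err}(\varepsilon)\asymp\begin{cases}\varepsilon+\tau_2(\varepsilon)&\text{if }\chi\not\equiv0,\\ \tau_2(\varepsilon)&\text{if }\chi\equiv0.\end{cases}$$

(b) In cases (D) and (N), $\operatorname{Err}\le C\tau_1$. In particular, $\operatorname{Err}\le C\varepsilon$ if $M_3<\infty$. If $\chi\not\equiv0$, then $\operatorname{Err}\ge c(\varepsilon+\tau_2)$.

(c) In case (D), suppose that $\partial\Omega$ is $C^2$ near $d$ points with linearly independent normals. (This holds for $C^2$ domains and Lipschitz polyhedra.) If $\chi\not\equiv0$ or $M_3=\infty$, then $\operatorname{Err}\asymp\tau_1$.

This identifies exactly the kernels that give first-order convergence:

- In $\mathbb R^d$, $\operatorname{Err}=O(\varepsilon)$ if and only if $\int_{|z|>r}\rho=O(r^{-3})$. For necessity use $\tau_2(1/r)\ge r^2\int_{|z|>r}\rho$, and for sufficiency sum dyadically.
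- In the setting of (c), $\operatorname{Err}=O(\varepsilon)$ if and only if $M_3<\infty$, because $\tau_1/\varepsilon\uparrow M_3$.

For example, $\rho=(1+|z|)^{-d-3}$ gives an error of exact order $\varepsilon$ in $\mathbb R^d$, but $\varepsilon\log(1/\varepsilon)$ for (D) in a ball.

The next theorem contains the main theorem of [1].

**Theorem 2.** In all three cases and for every $m>0$:

(a) $\|(m-\mathbb L^\varepsilon)^{-1}-(m+\lambda_\varepsilon A_0)^{-1}\|\asymp\operatorname{Err}(\varepsilon)$.

(b) $(m-\mathbb L^\varepsilon)^{-1}\to(m-\mathbb L^0)^{-1}$ strongly in $L^2$.

(c) Suppose $\lambda$ is Lipschitz in $x$, uniformly in $y$. Then
$$\Big\|(m-\mathbb L^\varepsilon)^{-1}-(m-\mathbb L^0)^{-1}\frac{\lambda_0}{\lambda_\varepsilon}\Big\|_{L^2\to L^2}+\big\|(m-\mathbb L^\varepsilon)^{-1}-(m-\mathbb L^0)^{-1}\big\|_{H^1\to L^2}\le C(\varepsilon+\operatorname{Err}).$$
Without the factor $\lambda_0/\lambda_\varepsilon$, convergence in the $L^2\to L^2$ norm fails unless $\lambda(x,y)=\lambda_0(x)$ a.e.

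The method also applies to differential operators.

**Theorem 3.** Let $\mathbf a(y)$ be bounded, measurable and periodic. Assume it is either a symmetric uniformly elliptic matrix, or an elasticity tensor that is uniformly positive on symmetric matrices. Let $\mathcal A_\varepsilon=-\operatorname{div}\mathbf a(x/\varepsilon)\nabla$ in a bounded Lipschitz domain, $d\ge2$, with homogeneous Dirichlet or Neumann conditions. Let $\mathcal A_0$ be the homogenized operator. Then
$$\|(\mathcal A_\varepsilon+1)^{-1}-(\mathcal A_0+1)^{-1}\|_{L^2\to L^2}\le C\varepsilon .$$

**Remarks.**

1. By Lemma 5, $\chi\equiv0$ if and only if $K(y)F:=\int a(y,z)Fz\,dz$ vanishes identically. In the setting of [1], $K(y)I=\frac12\int\rho(z)\mu_1(y+z)z\,dz$. This is nonzero, for example, for Gaussian $\rho$ and any nonconstant $\mu_1$.
2. Some extra hypothesis is needed in (N). Take $\Omega=(0,1)^2$ and $\rho$ supported within distance $1/4$ of $\pm(1,-1)$. Functions supported in $(0,\varepsilon/2)^2$ lie in $\ker A_\varepsilon$. Since $R_0$ is compact, $\operatorname{Err}\not\to0$.
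3. I do not claim that $\tau_1$ is the exact order in (N) for every kernel.

We estimate the quadratic form of $R_\varepsilon-R_0$ directly. This requires an approximate solution accurate to order $\sqrt{\tau_s}$ in the energy norm, whose energy is known to order $\varepsilon+\tau_s$. The limit solution $u$ need not lie in $H^2$. Our substitute for $H^2$ regularity is Proposition 7: the autocorrelation of $1_\Omega\nabla u$ is Lipschitz at the origin.

### 1.4 Notation and quoted results

Unlabelled norms of functions are $L^2$ norms, and $\|\phi\|_\varepsilon^2=E_\varepsilon(\phi)+\|\phi\|^2$. A bar over a periodic function denotes its mean over $Q$. The space $\mathcal R$ consists of the infinitesimal rigid motions in the peridynamic model, and of the constants in the scalar model. Let $\sigma$ be surface measure on $\partial\Omega$, and put
$$U_t=\{x\in\mathbb R^d:\operatorname{dist}(x,\partial\Omega)\le t\},\qquad \vartheta_t=\min\big(1,\operatorname{dist}(\cdot,\Omega^c)/t\big),\qquad \ell=|z|+\sqrt d .$$
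Fix $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and let $\eta_t=t^{-d}\eta(\cdot/t)$. We have $\tau_s(\varepsilon)\ge\varepsilon^s\tau_s(1)$. Splitting the integral at $|z|=1$ therefore gives
$$\varepsilon^s+\int\rho\,\ell^2\min(1,\varepsilon\ell)^s\,dz\le C\tau_s. \tag{2}$$

Besides Korn's inequalities and other textbook facts, we use two results on bounded Lipschitz domains.

**(Q1)** Let $\mathcal C$ be a constant elasticity tensor, positive on symmetric matrices, or a symmetric positive definite matrix. Let $v\in H^1(\Omega)$ solve $-\operatorname{div}\mathcal C\nabla v=F\in L^2$, either with zero Dirichlet data, or with zero Neumann data and $v\perp\mathcal R$. Then
$$\int_{\Omega\cap U_t}|\nabla v|^2\le Ct\|F\|^2\qquad(t>0).$$
This is the constant-coefficient case of [10, Theorems 1.1 and 1.2]. The scalar version, also noted in [10], follows from [14] by subtracting a Newtonian potential.

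**(Q2)** (Coifman–McIntosh–Meyer [15].) Let $N$ be smooth on $\mathbb R^d\setminus\{0\}$, odd, and homogeneous of degree $1-d$. Then the operators $g\mapsto\int_{|x-x'|>r}N(x-x')g(x')\,d\sigma(x')$ are bounded on $L^2(\sigma)$, uniformly in $r>0$.

## 2. The cell problem

If $v\ne0$, then $\Pi(z)v\neq0$ for a.e. $z$. Hence
$$\int\rho'\,\Pi\,dz\ \text{ is positive definite whenever }0\le\rho'\in L^1,\ \rho'\not\equiv0. \tag{3}$$

**Lemma 4.** $\mathsf A(\xi):=\int(1-\cos\xi\cdot z)\rho\,\Pi\,dz\ge c\min(1,|\xi|^2)I$.

*Proof.* The matrix $\mathsf A$ is continuous, and positive definite for $\xi\ne0$ by (3). It tends to $\int\rho\Pi>0$ at infinity. As $r\to0$, $r^{-2}\mathsf A(re)\to\frac12\int(e\cdot z)^2\rho\Pi$ uniformly over unit vectors $e$. This limit is continuous in $e$ and positive definite by (3). ∎

Put $P(y,z)F=Fz+(\chi(y+z)-\chi(y))F$ and $J=aP$. Following the Noll and Lehoucq–Silling formula for the peridynamic stress [16], define
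$$\Sigma(y)F=\frac12\int\!\!\int_0^1\big(J(y-tz,z)F\big)\otimes z\,dt\,dz .$$

**Lemma 5.**

(i) The corrector exists, is unique and linear in $F$, and is bounded. Moreover,
$$|J|\le C\rho\ell,\qquad J(y+z,-z)=-J(y,z),\qquad \int J(y,z)\,dz=0. \tag{4}$$

(ii) In the peridynamic model, $\mathcal C$ vanishes on skew matrices and is positive definite on symmetric ones. In the scalar model it is positive definite.

(iii) For matrix fields $S$ and vector fields $\varphi$ in $H^1(\mathbb R^d)$,
$$\Big|\int(\Sigma(x/\varepsilon)-\mathcal C)S:\nabla\varphi\Big|\le C\varepsilon\|\nabla S\|\|\nabla\varphi\|.$$

*Proof.* (i) By Fourier series and Lemma 4, the part of (1) that is quadratic in $\psi$ is coercive on mean-zero functions in $L^2(Q)$. This gives existence, uniqueness and linearity.

The symmetry of $a$ gives the antisymmetry of $J$. The Euler–Lagrange equation then becomes $\int J\,dz=0$. For $\psi=\chi F$ it reads
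$$\Big(\int a(y,z)\,dz\Big)\psi(y)=K(y)F+\int a(y,z)\psi(y+z)\,dz .$$
For $|F|\le1$, (3) gives $|\psi|\le C_0+C_0\,\rho*|\psi|$. Split $\rho=\rho'+\rho''$ into nonnegative parts, with $\rho'$ bounded and compactly supported and $C_0\|\rho''\|_{L^1}\le\frac12$. Then $|\psi|\le C_1+T|\psi|$, where $Tg=C_0\,\rho''*g$. Iteration gives $|\psi|\le2C_1+T^k|\psi|$, and $T^k|\psi|\to0$ in $L^2(Q)$. So $\chi$ is bounded, and the bound on $J$ follows.

(ii) Jensen's inequality in $y$ and the choice $\psi=0$ show that $\mathcal CF:F\asymp\int\rho|\Pi Fz|^2dz$. This vanishes exactly when the polynomial $Fz\cdot z$ (in the scalar model, $Fz$) vanishes a.e. on $\{\rho>0\}$, and hence identically.

(iii) The field $\Sigma$ is bounded because $\int\rho\ell|z|<\infty$. For smooth periodic $\psi$, (4) gives
$$\int_Q\Sigma F:\nabla\psi=\frac12\int_Q\int JF\cdot(\psi(y+z)-\psi(y))=0 .$$
Similarly, $\bar\Sigma F:F'=\frac12\int_Q\int JF\cdot PF'=\mathcal CF:F'$. So $(\Sigma-\mathcal C)F$ is divergence free with mean zero.

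We now use the classical flux corrector. Solve $\Delta V=(\Sigma-\mathcal C)F$ on the torus and set $\Phi_{\alpha jk}=\partial_kV_{\alpha j}-\partial_jV_{\alpha k}$. Since $V\in W^{2,p}$ for all finite $p$, $\Phi$ is bounded. It is skew in $j,k$ and satisfies $\partial_k\Phi_{\alpha jk}=((\Sigma-\mathcal C)F)_{\alpha j}$.

For smooth compactly supported $S$ and $\varphi$, expand $S$ in a basis of matrices $F$ and integrate by parts in $x_k$. The term containing $\partial_j\partial_k\varphi$ vanishes by skewness. The remaining term has the stated bound. Conclude by density. ∎

## 3. A nonlocal Korn decomposition

**Lemma 6.** For $\phi\in L^2(\Omega)$ there are $\varphi_1\in H^1(\mathbb R^d)$ and $\varphi_2\in L^2(\mathbb R^d)$ with $\phi=\varphi_1+\varphi_2$ on $\Omega$ and
$$\|\varphi_1\|_{H^1}+\varepsilon^{-1}\|\varphi_2\|\le C\|\phi\|_\varepsilon .$$
In case (D), both functions vanish outside $\Omega$, and $\varphi_1\in H^1_0(\Omega)$.

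*Proof in cases (R) and (D).* Extend $\phi$ by zero and put $\psi=\eta_\varepsilon*\phi$. Lemma 4 gives $E_\varepsilon(\phi)\ge c\int\min(\varepsilon^{-2},|\xi|^2)|\hat\phi|^2$. Therefore
$$\|\psi\|_{H^1}+\varepsilon^{-1}\|\phi-\psi\|\le C\|\phi\|_\varepsilon .$$
In (R), take $\varphi_1=\psi$. In (D), $\psi$ vanishes at distance greater than $\varepsilon$ from $\Omega$. Integrating along vertical segments of length $C\varepsilon$ in Lipschitz charts gives $\|\psi\|_{L^2(U_\varepsilon)}\le C\varepsilon\|\nabla\psi\|$. Take $\varphi_1=\vartheta_\varepsilon\psi$. In both cases let $\varphi_2=\phi-\varphi_1$.

*Proof in case (N).*

**Step 1: choice of radii.** There is $\kappa>1$ such that, for small $t$, every point of $\overline\Omega$ lies within $\kappa t$ of the centre of a ball of radius $t$ contained in $\Omega$. If $\partial\Omega$ is $C^1$, any $\kappa>1$ works. We claim that $\kappa$ and radii $L,L'$ can be chosen so that
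$$L'>\kappa L,\qquad \int_{B_L}\rho(x'-x)\,dx'>0\quad\text{for }|x|\le L'. \tag{5}$$
If $\rho>0$ a.e. near $0$, take $L'=2\kappa L$ with $L$ small.

Otherwise $\partial\Omega$ is $C^1$. Choose a symmetric set $Z\subset B_r\cap\{\rho>0\}$ of positive measure, and let $L\ge2r$. If $|x|\le L/2$, then $x+Z\subset B_L$. If $L/2\le|x|\le L$ and $z\in Z$, then one of $x\pm z$ lies in $B_L$ unless $2|x\cdot z|\le|z|^2$. The exceptional $z$ lie in a slab of width $2r^2/L$, whose intersection with $B_r$ has measure less than $|Z|$ when $L$ is large. So the integral in (5) is positive on $\overline{B_L}$. By continuity it is positive on $\overline{B_{L'}}$ for some $L'>L$. Now choose $1<\kappa<L'/L$.

**Step 2: a local inequality.** Let $k=\min(\rho,1)\Pi$. We show that, uniformly over measurable sets $V$ with $B_L\subset V\subset B_{L'}$,
$$\min_{r\in\mathcal R}\int_V|\phi-r|^2\le C\iint_{V\times V}k(x'-x)[\phi(x')-\phi(x)]. \tag{6}$$
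By (3), (5) and continuity, $g(x):=\int_{B_L}k(x'-x)\,dx'\ge cI$ on $B_{L'}$.

First let $V=B_L$. The operator associated with the form in (6) is a multiple of $g$ minus a Hilbert–Schmidt operator. It is therefore coercive on the orthogonal complement of its kernel. It suffices to show that this kernel is $\mathcal R$.

Let $\phi$ be in the kernel and put $v=\eta_\delta*\phi$ on $B_{L-\delta}$. In the peridynamic model, the smooth function
$$\Psi(x,x')=(x'-x)\cdot(v(x')-v(x))$$
vanishes a.e. on $\{(x,x')\in B_{L-\delta}^2:\rho(x'-x)>0\}$. For small $\delta$, every $x$-section of this set has positive measure, because $g\ge cI$ and $k$ is bounded. All derivatives of a smooth function vanish a.e. on its zero set, and
$$\partial_{x_j}\partial_{x_l}\partial_{x_i'}\Psi=-\partial_j\partial_lv_i(x).$$
So $v$ is affine. Its gradient $F$ satisfies $Fz\cdot z=0$ on a set of positive measure, so $F$ is skew. In the scalar model, use $\Psi=v(x')-v(x)$ and $\nabla_x\Psi=-\nabla v(x)$. Letting $\delta\to0$ gives $\phi\in\mathcal R$.

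For general $V$, take the minimizer $r$ for $B_L$ and put $\psi=\phi-r$. Since $\Pi(x'-x)(r(x')-r(x))=0$, for $x\in V$ we have
$$c|\psi(x)|^2\le g(x)[\psi(x)]\le2\int_{B_L}k(x'-x)[\phi(x')-\phi(x)]\,dx'+2\int_{B_L}|\psi|^2 .$$
Integrating over $V$ proves (6).

**Step 3: patching.** Let $\delta=(L'-\kappa L)/2$. Choose a maximal $\delta\varepsilon$-separated set $\{x_i\}$ among the points $x$ with $B(x,L\varepsilon)\subset\Omega$. The closed balls of radius $(L'-\delta)\varepsilon$ about the $x_i$ cover $\overline\Omega$. The sets $V_i=\Omega\cap B(x_i,L'\varepsilon)$ have bounded overlap. They carry a partition of unity $\{\zeta_i\}$ on $\Omega$ with $|\nabla\zeta_i|\le C/\varepsilon$.

Rescaling (6) gives $r_i\in\mathcal R$ with
$$\sum_i\|\phi-r_i\|^2_{L^2(V_i)}\le C\varepsilon^2E_\varepsilon(\phi).$$
Put $\varphi_1=\sum\zeta_ir_i$. Then $\|\phi-\varphi_1\|^2\le C\varepsilon^2E_\varepsilon(\phi)$. The symmetric gradient of $\varphi_1$ is the symmetric part of $\sum(r_i-\phi)\otimes\nabla\zeta_i$; in the scalar model, this sum is the gradient. Its squared norm is at most $CE_\varepsilon(\phi)$. Korn's second inequality gives $\|\varphi_1\|_{H^1(\Omega)}\le C\|\phi\|_\varepsilon$. Extend $\varphi_1$ to $H^1(\mathbb R^d)$ and set $\varphi_2=1_\Omega(\phi-\varphi_1)$. ∎

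## 4. The autocorrelation of the limit gradient

From now on, unless stated otherwise,
$$\|f\|\le1,\qquad u=R_0f,\qquad G=1_\Omega\nabla u,\qquad \Gamma(h)=\int_{\mathbb R^d}G(x)\otimes G(x+h)\,dx .$$
Lemma 5(ii) and Korn's inequality give $\|u\|_{H^1}\le C$. In cases (D) and (N), (Q1) gives
$$\|G\|^2_{L^2(U_t)}\le C\min(1,t). \tag{7}$$
In (N), apply (Q1) after subtracting the projection of $u$ on $\mathcal R$, whose gradient is bounded.

**Proposition 7.** $|\Gamma(h)-\Gamma(0)|\le C|h|$ for all $h\in\mathbb R^d$.

*Proof.* In case (R), the Fourier transform gives $\|G\|_{H^1}\le C$, and the claim follows. So let $\Omega$ be bounded. We may assume that $R:=1/|h|\ge1$.

**Step 1: a first-order system for $G$.** Define
$$\mathcal DG=\big(\operatorname{div}\mathcal CG,\ (\partial_jG_{\alpha k}-\partial_kG_{\alpha j})_{\alpha,j,k}\big).$$
Inside $\Omega$ we have $\mathcal DG=F$, where $F=1_\Omega(u-f,0)$. For $\varphi\in C_c^\infty(\mathbb R^d)$, test this equation with $\vartheta_t\varphi\in H_0^1(\Omega)$ and let $t\to0$. By (7),
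$$|\langle\mathcal DG-F,\varphi\rangle|\le C\limsup_{t\to0}\,t^{-1}\|G\|_{L^2(U_t)}\|\varphi\|_{L^2(U_t)}\le C\|\varphi\|_{L^2(\sigma)} .$$
Hence, as distributions on $\mathbb R^d$,
$$\mathcal DG=\omega:=F\,dx+g\,d\sigma,\qquad \|F\|+\|g\|_{L^2(\sigma)}\le C .$$

The symbol $\mathcal D(\xi)$ is injective for $\xi\ne0$. Indeed, a matrix in its kernel has the form $v\otimes\xi$ and satisfies $\mathcal C(v\otimes\xi):(v\otimes\xi)=0$, so $v=0$. Thus
$$\hat G=\Lambda\hat\omega,\qquad \Lambda=(\mathcal D^*\mathcal D)^{-1}\mathcal D^*,$$
where $\Lambda(\xi)$ is smooth away from $0$, odd, and homogeneous of degree $-1$.

**Step 2: reduction to a first-order term.** We have $\int_{|\xi|\le r}|\hat\omega|^2\le Cr$ for $r\ge1$. For $F$ this follows from Plancherel's theorem. For $g\,d\sigma$, majorize the indicator of the ball by a Gaussian to obtain the bound
$$C\iint r^de^{-r^2|x-x'|^2}|g(x)||g(x')|\,d\sigma\,d\sigma\le Cr .$$
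Here we used Schur's test and $\sigma(B(x,t))\le Ct^{d-1}$. A dyadic decomposition now gives
$$\int\min(1,|\xi|^2/R^2)|\hat G|^2\le C\int\min(|\xi|^{-2},R^{-2})|\hat\omega|^2\le C/R .$$

The entries of $\Gamma(h)-\Gamma(0)$ are $(2\pi)^{-d}\int(e^{ih\cdot\xi}-1)\overline{\hat G_p}\,\hat G_q$, where $G_p,G_q$ are components of $G$. Also,
$$|e^{ih\cdot\xi}-1-ih\cdot\xi\,\hat\eta(\xi/R)|\le C\min(1,|\xi|^2/R^2).$$
It therefore suffices to bound $\int\hat\eta(\xi/R)\,\xi_j\overline{\hat G_p}\,\hat G_q\,d\xi$ uniformly in $R$.

**Step 3: cancellation.** This integral is a finite sum of terms
$$\int\hat\eta(\xi/R)\,b(\xi)\,\overline{\hat\omega_1}\,\hat\omega_2\,d\xi=(2\pi)^d\iint N_R(x-x')\,d\omega_1(x)\,d\omega_2(x').$$
Here $\omega_1,\omega_2$ are components of $\omega$. The symbol $b$ is smooth away from $0$, **odd**, and homogeneous of degree $-1$. The kernel is $N_R=N*\eta_{1/R}$, where $N$ is the inverse Fourier transform of $b$.

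Since $d\ge2$, $N$ is a locally integrable function satisfying the hypotheses of (Q2). By homogeneity and the mean value theorem,
$$|N_R(x)|\le C|x|^{1-d},\qquad |N_R(x)-N(x)1_{|x|>2/R}|\le CR^{d-1}(1+R|x|)^{-d}.$$
There are three kinds of terms.

- The surface–surface term is bounded by (Q2), together with Schur's test for the difference of the kernels.
- The volume–volume term is bounded because $|x|^{1-d}$ is locally integrable.
- For the mixed terms, Cauchy–Schwarz gives
$$\iint\frac{|F(x)||g(x')|}{|x-x'|^{d-1}}\le\Big(\iint\frac{|F(x)|^2}{|x-x'|^{d-3/2}}\Big)^{1/2}\Big(\iint\frac{|g(x')|^2}{|x-x'|^{d-1/2}}\Big)^{1/2}\le C,$$
where the integrals are over $\Omega\times\partial\Omega$. ∎

Write $\mathfrak m_F(t)=\sup_{|h|\le t}\|F(\cdot+h)-F\|$. **Set $s=2$ in case (R), and $s=1$ in cases (D) and (N).** Then
$$\mathfrak m_G(t)^2\le C\min(1,t)^s. \tag{8}$$
For $s=2$ this follows from $\|G\|_{H^1}\le C$. For $s=1$ it follows from $\|G(\cdot+h)-G\|^2=2\operatorname{tr}(\Gamma(0)-\Gamma(h))$.

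## 5. The bulk computation

We use the Steklov average $\mathcal SF(x)=\int_QF(x+\varepsilon p)\,dp$, as in Zhikov and Pastukhova [17]. The derivative $\varepsilon\partial_j\mathcal SF$ is an average of translates of $F(\cdot+\varepsilon e_j)-F$. Hence
$$\|\mathcal SF-F\|+\varepsilon\|\nabla\mathcal SF\|\le C\mathfrak m_F(\varepsilon\sqrt d),\qquad \mathfrak m_{\mathcal SF}\le\mathfrak m_F. \tag{9}$$
For periodic $b$, Fubini's theorem and Jensen's inequality give
$$\int b(x/\varepsilon)\,\mathcal S\Psi=\bar b\int\Psi,\qquad \|b(\cdot/\varepsilon)\,\mathcal SF\|\le\|b\|_{L^2(Q)}\|F\|. \tag{10}$$

**Lemma 8.** For periodic $b\in L^1(Q)$ and scalar functions $F,F'\in L^2(\mathbb R^d)$,
$$\Big|\int b(x/\varepsilon)\,\mathcal SF\,\mathcal SF'-\bar b\int FF'\Big|\le C\|b\|_{L^1(Q)}\,\mathfrak m_F(\varepsilon\sqrt d)\,\mathfrak m_{F'}(\varepsilon\sqrt d).$$

*Proof.* We use a commutator identity of Constantin–E–Titi type [18]. With $\delta F=F(x+\varepsilon p)-F(x+\varepsilon q)$,
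$$\mathcal S(FF')-\mathcal SF\,\mathcal SF'=\frac12\int_Q\int_Q\delta F\,\delta F'\,dp\,dq .$$
Substitute $q=p+r$, enlarge the range of $r$ to $[-1,1]^d$, and translate $x$ by $\varepsilon p$. This gives
$$\iiint|b(x/\varepsilon)||\delta F|^2\,dp\,dq\,dx\le2^d\|b\|_{L^1(Q)}\,\mathfrak m_F(\varepsilon\sqrt d)^2 .$$
Conclude by Cauchy–Schwarz and (10). ∎

For fields on $\mathbb R^d\times\mathbb R^d$, put $\langle X,X'\rangle_a=\frac12\iint a(x/\varepsilon,z)X\cdot X'$, with seminorm $\|X\|_a$. Then
$$\|D\varphi\|_a\le C\min(\|\nabla\varphi\|,\ \varepsilon^{-1}\|\varphi\|). \tag{11}$$
Let $S=\mathcal SG$, and define
$$Y(x,z)=\int_0^1S(x+t\varepsilon z)z\,dt+\chi(x/\varepsilon+z)S(x+\varepsilon z)-\chi(x/\varepsilon)S(x),$$
$$\Theta(G)=\frac14\iint\int_0^1\!\!\int_0^1\bar a(z)\big[(G(x+t\varepsilon z)-G(x+t'\varepsilon z))z\big]\,dt\,dt'\,dx\,dz .$$
By (8), $0\le\Theta(G)\le C\tau_s$. With $G_z=\int_0^1G(\cdot+t\varepsilon z)\,dt$, expanding the square shows that
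$$\frac12\iint\bar a[G_zz]=\frac12\iint\bar a[Gz]-\Theta(G). \tag{12}$$

**Proposition 9.**

(i) $\|Y\|_a^2=\int\mathcal CG:G-\Theta(G)+O(\varepsilon)$.

(ii) For $\varphi_1\in H^1(\mathbb R^d)$ and $\varphi_2\in L^2(\mathbb R^d)$,
$$\Big|\langle Y,D(\varphi_1+\varphi_2)\rangle_a-\int\mathcal CG:\nabla\varphi_1\Big|\le C\sqrt{\tau_s}\,\big(\|\nabla\varphi_1\|+\varepsilon^{-1}\|\varphi_2\|\big).$$

*Proof.* (i) Fix $z$. The expression $a[Y]$ is a quadratic form in the Steklov averages of $G_z$, $G(\cdot+\varepsilon z)$ and $G$. Its coefficients are periodic in $x/\varepsilon$ and bounded by $C\rho\ell^2$. Each of the three fields has modulus at most $\mathfrak m_G$. By Lemma 8 and (8),
$$\|Y\|_a^2=\frac12\int_Q\iint a(y,z)\big[G_z(x)z+\chi(y+z)G(x+\varepsilon z)-\chi(y)G(x)\big]\,dx\,dz\,dy+O(\varepsilon).$$
Expand the square and replace each of the three fields by $G(x)$. By (1), the result is $\int\mathcal CG:G$.

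The effect of this replacement on the term without $\chi$ is given exactly by (12). Every other term has a coefficient bounded by $C\rho\ell$. Its $x$-integral is an average of entries of $\Gamma(h)$ with $|h|\le\varepsilon|z|$, and the replacement changes $\Gamma(h)$ to $\Gamma(0)$. By Proposition 7, these terms change by at most $C\varepsilon\int\rho\ell|z|=O(\varepsilon)$.

(ii) By (2), (8) and Cauchy–Schwarz,
$$\int\rho\ell^2\,\mathfrak m_G(\varepsilon|z|)^2\,dz\le C\tau_s,\qquad \int\rho\ell^2\,\mathfrak m_G(\varepsilon|z|)\,dz\le C\sqrt{\tau_s}. \tag{13}$$
Let $Z=P(x/\varepsilon,z)S(x)$. Then $\|(Y-Z)(\cdot,z)\|\le C\ell\,\mathfrak m_G(\varepsilon|z|)$, so $\|Y-Z\|_a\le C\sqrt{\tau_s}$. By (11), we may replace $Y$ by $Z$.

The substitution $(x,z)\mapsto(x+\varepsilon z,-z)$ and (4) give
$$\langle Z,D\varphi_2\rangle_a=-\frac1{2\varepsilon}\iint J(x/\varepsilon,z)\big(S(x+\varepsilon z)-S(x)\big)\cdot\varphi_2(x)\,dz\,dx .$$
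By (13), this is at most $C\sqrt{\tau_s}\,\varepsilon^{-1}\|\varphi_2\|$ in absolute value.

Writing $D\varphi_1=\int_0^1\nabla\varphi_1(x+t\varepsilon z)z\,dt$ and translating $x$ gives
$$\langle Z,D\varphi_1\rangle_a=\frac12\iint\!\!\int_0^1J(x/\varepsilon-tz,z)S(x-t\varepsilon z)\cdot\nabla\varphi_1(x)z\,dt\,dz\,dx .$$
By (13), replacing $S(x-t\varepsilon z)$ by $S(x)$ costs at most $C\sqrt{\tau_s}\|\nabla\varphi_1\|$. What remains is $\int\Sigma(x/\varepsilon)S:\nabla\varphi_1$. By Lemma 5(iii), (8) and (9), this differs from $\int\mathcal CG:\nabla\varphi_1$ by at most $C\varepsilon^{s/2}\|\nabla\varphi_1\|$. Now use (2). ∎

## 6. Proof of Theorem 1

For any $w\in L^2(\Omega)$, expanding $\|R_\varepsilon f-w\|_\varepsilon^2$ and using the equation for $u$ gives
$$(f,(R_\varepsilon-R_0)f)=\int\mathcal CG:G-E_\varepsilon(w)+\|R_\varepsilon f-w\|_\varepsilon^2+(2f-u-w,\,w-u). \tag{14}$$
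Since $R_\varepsilon-R_0$ is self-adjoint, $\operatorname{Err}$ is the supremum of the absolute value of (14) over $\|f\|\le1$.

### 6.1 The trial function

In (R), let $\tilde u=u$. In (D), let $\tilde u$ be the extension by zero. In (N), let $\tilde u\in H^1(\mathbb R^d)$ be the usual extension by a partition of unity and reflection in Lipschitz charts. The reflections are bi-Lipschitz and fix the boundary, and $\|u\|^2_{L^2(\Omega\cap U_t)}\le Ct\|u\|_{H^1}^2$. Hence (7) gives, in both (D) and (N),
$$\|\nabla\tilde u\|^2_{L^2(U_t)}\le C\min(1,t). \tag{15}$$
Set
$$\tilde w=\mathcal S\tilde u+\varepsilon\chi(x/\varepsilon)S,\qquad w=\tilde w|_\Omega,\qquad X=D_\Omega w .$$
Then $\|w-u\|\le C\varepsilon$ and $E_\varepsilon(w)=\|X\|_a^2$. The field $D\tilde w$ is given by the formula for $Y$, with $\mathcal S\nabla\tilde u$ in place of $S$ in the first term. In particular, $X=Y$ in case (R).

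In cases (D) and (N), let $\mathcal B=\{(x,z):x\in U_{\varepsilon\ell}\}$. Both $D\tilde w(x,z)$ and $Y(x,z)$ depend only on the values of $\nabla\tilde u$ and $G$ in the closed ball of radius $\varepsilon\ell$ about $x$. Off $\mathcal B$, this ball lies either in $\Omega$, so that $X=Y$, or outside $\overline\Omega$, so that $X=Y=0$.

On $\mathcal B$, Minkowski's inequality, (15) and (2) give
$$\|1_{\mathcal B}D\tilde w\|_a^2+\|1_{\mathcal B}Y\|_a^2\le C\int\rho\ell^2\|\nabla\tilde u\|^2_{L^2(U_{2\varepsilon\ell})}\,dz\le C\tau_1 .$$
In (N), $X$ is $D\tilde w$ times an indicator function, so $\|1_{\mathcal B}X\|_a^2\le C\tau_1$.

In (D), we have $Y-X=D(1_{\Omega^c}\tilde w)$. On $\Omega^c$, $\tilde w=(\mathcal S\tilde u-\tilde u)+\varepsilon\chi S$, and this vanishes outside $U_{\varepsilon\sqrt d}$. Therefore
$$\|1_{\Omega^c}\tilde w\|\le C\varepsilon\|G\|_{L^2(U_{2\varepsilon\sqrt d})}\le C\varepsilon^{3/2},$$
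and (11) gives $\|X-Y\|_a\le C\sqrt\varepsilon$.

Since $\|X\|_a^2-\|Y\|_a^2=\langle X-Y,1_{\mathcal B}(X+Y)\rangle_a$, we conclude that
$$\|X-Y\|_a\le C\sqrt{\tau_s},\qquad \big|\|X\|_a^2-\|Y\|_a^2\big|\le\begin{cases}0&\text{in (R)},\\ C\sqrt{\varepsilon\tau_1}&\text{in (D)},\\ C\tau_1&\text{in (N)}.\end{cases} \tag{16}$$

### 6.2 Upper bounds

Let $\|\phi\|_\varepsilon\le1$, and decompose $\phi$ by Lemma 6. In every case $\langle X,D_\Omega\phi\rangle_a=\langle X,D(\varphi_1+\varphi_2)\rangle_a$. By (11), (16) and Proposition 9(ii),
$$\langle X,D_\Omega\phi\rangle_a+(w-f,\phi)=\int_\Omega\mathcal C\nabla u:\nabla\varphi_1+(u-f,\varphi_1)+O(\sqrt{\tau_s}).$$
The first two terms on the right cancel by the equation for $u$. The left side is the energy inner product of $w-R_\varepsilon f$ with $\phi$. We obtain the corrector estimate
$$\|R_\varepsilon f-w\|_\varepsilon\le C\sqrt{\tau_s}. \tag{17}$$
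By (14) and Proposition 9(i),
$$(f,(R_\varepsilon-R_0)f)=\Theta(G)+\big(\|Y\|_a^2-\|X\|_a^2\big)+\|R_\varepsilon f-w\|_\varepsilon^2+O(\varepsilon). \tag{18}$$
Hence $\operatorname{Err}\le C(\varepsilon+\tau_s)$. Since $\varepsilon\le C\tau_1$, this proves all the upper bounds except the one for (R) with $\chi\equiv0$.

In that case, define $w'$ by $\widehat{w'}=1_{|\xi|\le1/\varepsilon}\hat u$. The bound $\|u\|_{H^2}\le C$ gives
$$\|w'-u\|\le C\varepsilon^2,\qquad \|w'-w\|_{H^1}\le C\varepsilon,\qquad \int\mathcal C\nabla w':\nabla w'=\int\mathcal CG:G+O(\varepsilon^2).$$
A product of two components of $Dw'(\cdot,z)$ is integrable and has Fourier support in $\{|\xi|\le2/\varepsilon\}$. Its $\varepsilon\mathbb Z^d$-periodization is therefore constant, so $a$ may be replaced by $\bar a$ in $E_\varepsilon(w')$. Since now $\mathcal CF:F=\frac12\int\bar a[Fz]\,dz$, (12) yields
$$E_\varepsilon(w')=\int\mathcal C\nabla w':\nabla w'-\Theta(\nabla w'). \tag{19}$$
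Here $\Theta(\nabla w')\le C\tau_2$, because $\mathfrak m_{\nabla w'}\le\mathfrak m_G$. Use (14) with $w'$, together with (11) and (17). This gives $\operatorname{Err}\le C(\varepsilon^2+\tau_2)\le C\tau_2$.

### 6.3 Lower bounds

We test with finitely many fixed functions $u$ in the domain of $A_0$, taking $f=(A_0+1)u$. Constants may depend on these functions.

**The bound $c\varepsilon$.** Suppose $\chi\not\equiv0$. Choose $F$ with $KF\not\equiv0$, and $u\in C_c^\infty(\Omega)$ with $\nabla u=F$ on some ball. Dominated convergence gives
$$\|\varepsilon A_\varepsilon u+K(\cdot/\varepsilon)\nabla u\|\le C\int\rho\,\|D_\Omega u(\cdot,z)-\nabla u\,z\|_{L^2(\Omega)}\,dz\to0 .$$
So $\|A_\varepsilon u\|\ge c/\varepsilon$. Since $\|A_\varepsilon\|\le C\varepsilon^{-2}$ and $\|A_\varepsilon R_\varepsilon f\|\le\|f\|$,
$$\|u-R_\varepsilon f\|\ge c\varepsilon^2\|A_\varepsilon(u-R_\varepsilon f)\|\ge c'\varepsilon. \tag{20}$$

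**The bound $c\tau_2$.** For scalar $\theta\in H^1(\mathbb R^d)$ and a unit vector $e$, put $I_\theta(e,r)=\|\partial_e\theta(\cdot+re)-\partial_e\theta\|^2$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. Since $\operatorname{tr}\Pi=1$,
$$\sum_{\alpha=1}^n\Theta(\nabla(\theta e_\alpha))\ge\frac{\mu_-}4\int\rho|z|^2\int_0^1\!\!\int_0^1I_\theta\Big(\frac z{|z|},\,\varepsilon|z||t-t'|\Big)\,dt\,dt'\,dz. \tag{21}$$
Let $\theta\ne0$ be a Schwartz function that is radial about some point. Then $I_\theta$ is independent of $e$, continuous, and positive for $r>0$. It is asymptotic to $r^2\|\partial_e^2\theta\|^2$ at $0$ and tends to $2\|\partial_e\theta\|^2$ at infinity. Thus $I_\theta\ge c\min(1,r)^2$, and (21) is at least $c\tau_2$.

Take such a $\theta_0\in C_c^\infty(\Omega)$, let $u=\theta_0e_\alpha$, and choose $\tilde u=u$. For small $\varepsilon$, $\tilde w$ is supported in $\Omega$ and $D\tilde w=Y$. Hence $\|X\|_a\le\|Y\|_a$. Summing (18) over $\alpha$ gives $\operatorname{Err}\ge c\tau_2-C\varepsilon$. Together with (20), this gives $\operatorname{Err}\ge c(\varepsilon+\tau_2)$ whenever $\chi\not\equiv0$.

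In case (R) with $\chi\equiv0$, take instead a radial Schwartz function $\theta\neq0$ with compactly supported Fourier transform. Then $w'=u$ for small $\varepsilon$. By (14) and (19), $(f,(R_\varepsilon-R_0)f)\ge\Theta(\nabla u)$. Summing over $\alpha$ gives $\operatorname{Err}\ge c\tau_2$. This proves (a) and (b).

**The bound $c\tau_1$.** Let $x_1,\dots,x_d$ be the points in (c), with unit normals $n_j$. Cutting off local defining functions gives $\beta_j\in C_c^2(\mathbb R^d)$ with $\beta_j=0$ on $\partial\Omega$ and $\nabla\beta_j(x_j)=n_j$. Put $\theta_j=1_\Omega\beta_j$. Then $\theta_je_\alpha$ lies in $H^2(\Omega)\cap H_0^1(\Omega)$, and hence in the domain of $A_0$.

There is $c_0>0$ such that every unit vector $e$ satisfies $|e\cdot n_j|\ge c_0$ for some $j$. In a small fixed ball about that $x_j$, we have $|\partial_e\beta_j|\ge c_0/2$, and $e$ is uniformly transversal to $\partial\Omega$. For $r\le r_0$, consider the points $x$ such that $x$ and $x+re$ lie in this ball and exactly one of them lies in $\Omega$. They form a set of measure at least $cr$. Hence $I_{\theta_j}(e,r)\ge cr$.

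Using $\theta_0$ for $r\ge r_0$, we obtain $\sum_{j=0}^dI_{\theta_j}(e,r)\ge c\min(1,r)$ for all $e$ and $r$. Now (16), (18) and (21) give
$$\operatorname{Err}\ge c\tau_1-C\sqrt{\varepsilon\tau_1}-C\varepsilon\ge\tfrac c2\tau_1-C'\varepsilon .$$
If $M_3=\infty$, then $\varepsilon=o(\tau_1)$. If $\chi\not\equiv0$, combine this bound with (20). Either way, (c) follows. ∎

## 7. Proof of Theorem 2

We pass to generalized resolvents, as Birman and Suslina do for differential operators [19]. Put $\nu_\varepsilon=1/\lambda_\varepsilon$, $\nu_0=1/\lambda_0$, and
$$T_\varepsilon=(A_\varepsilon+m\nu_\varepsilon)^{-1},\qquad \tilde T_\varepsilon=(A_0+m\nu_\varepsilon)^{-1},\qquad T_0=(A_0+m\nu_0)^{-1}.$$
These operators are uniformly bounded, and
$$(m-\mathbb L^\varepsilon)^{-1}=T_\varepsilon\nu_\varepsilon,\qquad (m+\lambda_\varepsilon A_0)^{-1}=\tilde T_\varepsilon\nu_\varepsilon,\qquad (m-\mathbb L^0)^{-1}=T_0\nu_0 .$$

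**(a)** Let $V=m\nu_\varepsilon-1$. The resolvent identities $T_\varepsilon=(I-T_\varepsilon V)R_\varepsilon$ and $\tilde T_\varepsilon=R_0(I-V\tilde T_\varepsilon)$ imply
$$T_\varepsilon-\tilde T_\varepsilon=(I-T_\varepsilon V)(R_\varepsilon-R_0)(I-V\tilde T_\varepsilon).$$
The outer factors are uniformly bounded. So are their inverses $I+R_\varepsilon V$ and $I+VR_0$. This proves (a).

**(b)** Let $b(x,y)$ be bounded, continuous in $x$, and measurable and periodic in $y$. For $\Psi\in L^1(\mathbb R^d)$, translation in $x$ gives
$$\int\big(b(x,\tfrac x\varepsilon)-\bar b(x)\big)\Psi\,dx=\int_Q\!\int\Big(b(x+\varepsilon p,\tfrac x\varepsilon+p)\Psi(x+\varepsilon p)-b(x,\tfrac x\varepsilon+p)\Psi(x)\Big)dx\,dp. \tag{22}$$
For $\Psi\in C_c(\mathbb R^d)$, the right side is bounded in absolute value by
$$\int_Q\int\sup_{|h|\le\varepsilon\sqrt d}|b(x+h,y)\Psi(x+h)-b(x,y)\Psi(x)|\,dx\,dy,$$
which tends to $0$. Thus $b(x,x/\varepsilon)\to\bar b$ weakly-$*$ in $L^\infty$. In particular, $\nu_\varepsilon\to\nu_0$ weakly-$*$.

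Let $\|\cdot\|_*$ be the norm dual to $H^1(\Omega)$. By Rellich's theorem, $\|(\nu_\varepsilon-\nu_0)g\|_*\to0$ for compactly supported $g\in L^2$, and hence for all $g\in L^2$. Coercivity gives $\|\tilde T_\varepsilon g\|_{H^1}+\|T_0g\|_{H^1}\le C\|g\|_*$. Finally,
$$\tilde T_\varepsilon\nu_\varepsilon f-T_0\nu_0f=\tilde T_\varepsilon(\nu_\varepsilon-\nu_0)(f-mT_0\nu_0f). \tag{23}$$
The right side tends to $0$. Together with (a) and Theorem 1, this proves (b).

**(c)** Take $b=1/\lambda$ and $\Psi=1_\Omega\,g\cdot\varphi$ in (22), with $g,\varphi\in H^1(\Omega)$. Since $b$ is Lipschitz in $x$, the right side is at most
$$C\varepsilon\|\Psi\|_{BV(\mathbb R^d)}\le C\varepsilon\|g\|_{H^1}\|\varphi\|_{H^1}.$$
Thus $\|(\nu_\varepsilon-\nu_0)g\|_*\le C\varepsilon\|g\|_{H^1}$. With (23) and (a), this gives the $H^1\to L^2$ estimate.

It also shows that $\tilde T_\varepsilon-T_0=m\tilde T_\varepsilon(\nu_0-\nu_\varepsilon)T_0$ has norm $O(\varepsilon)$. Since $T_0\nu_\varepsilon=(m-\mathbb L^0)^{-1}\lambda_0/\lambda_\varepsilon$, the $L^2\to L^2$ estimate follows.

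Norm convergence without the factor would therefore force $\|T_0(\nu_\varepsilon-\nu_0)\|\to0$. Taking adjoints, we would get $\|(\nu_\varepsilon-\nu_0)v\|\to0$ for every $v\in C_c^\infty(\Omega)$. But the weak-$*$ convergence proved in (b) gives
$$\|(\nu_\varepsilon-\nu_0)v\|^2\to\int_\Omega\int_Q\big(\lambda(x,y)^{-1}-\nu_0(x)\big)^2|v(x)|^2\,dy\,dx .$$
Hence $\lambda=\lambda_0$ a.e. on $\Omega\times Q$. ∎

## 8. Proof of Theorem 3

In this section $\chi$, $\Phi$ and $\mathcal C$ denote the classical corrector, flux corrector and effective tensor of $\mathbf a$; see [10, §2]. Thus $\chi$ and $\Phi$ are periodic and belong to $H^1(Q)$, and $\Phi$ is skew as in Lemma 5. With $P=I+\nabla\chi$,
$$\mathcal C=\int_QP^{\mathsf T}\mathbf aP,\qquad \mathbf aP-\mathcal C=\operatorname{div}\Phi .$$
The tensor $\mathcal C$ satisfies the hypothesis of (Q1). So Proposition 7, (8) with $s=1$, and (15) hold for $u=(\mathcal A_0+1)^{-1}f$ with $\|f\|\le1$.

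Put $G_1=\mathcal SG$ and $S=\mathcal SG_1$. By (9), $\varepsilon\|\nabla G_1\|+\|S-G\|\le C\sqrt\varepsilon$. Define
$$w=u+\vartheta_\varepsilon\big(\mathcal S^2\tilde u-u+\varepsilon\chi(x/\varepsilon)S\big),\qquad X=1_\Omega\nabla w,\qquad Y=P(x/\varepsilon)S+\varepsilon\chi(x/\varepsilon)\nabla S .$$
Then $w$ lies in the form domain, and $\|w-u\|\le C\varepsilon$ by (10).

**The boundary layer.** Outside $U=U_{2\varepsilon\sqrt d}$ we have $X=Y$. On $U$, use (10) for fields restricted to a strip $U_{C\varepsilon}$, together with $|\nabla\vartheta_\varepsilon|\le1/\varepsilon$ and
$$\|\mathcal S^2\tilde u-\tilde u\|_{L^2(U)}\le C\varepsilon\|\nabla\tilde u\|_{L^2(U_{C\varepsilon})}.$$
This gives
$$\|X\|_{L^2(U)}+\|Y\|_{L^2(U)}\le C\|\nabla\tilde u\|_{L^2(U_{C\varepsilon})}+C\varepsilon\|\nabla G_1\|\le C\sqrt\varepsilon. \tag{24}$$

**The energy.** Apply Lemma 8 to the components of $G_1$ and $\varepsilon\nabla G_1$, whose moduli at $\varepsilon\sqrt d$ are $O(\sqrt\varepsilon)$. It shows that $\int\mathbf a(x/\varepsilon)Y:Y$ equals $\int\mathcal CG_1:G_1+O(\varepsilon)$ plus a fixed linear combination of entries of $\varepsilon\int G_1\otimes\partial_jG_1$.

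The last expression is an average of differences $\Gamma(h+\varepsilon e_j)-\Gamma(h)$ with $|h|\le C\varepsilon$. It is $O(\varepsilon)$ by Proposition 7. Likewise, $\int G_1\otimes G_1=\Gamma(0)+O(\varepsilon)$. With (24), we obtain
$$\int_\Omega\mathbf a(x/\varepsilon)\nabla w:\nabla w=\int\mathcal CG:G+O(\varepsilon).$$

**The residual.** Extend a test function $\varphi$ from the form domain to $H^1(\mathbb R^d)$. Integrate by parts as in Lemma 5(iii), and use (10) and (24):
$$\Big|\int\big(\mathbf a(x/\varepsilon)X-\mathcal CG\big):\nabla\varphi\Big|\le C\big(\|X-Y\|+\varepsilon\|\nabla G_1\|+\|S-G\|\big)\|\nabla\varphi\|\le C\sqrt\varepsilon\,\|\varphi\|_{H^1(\Omega)}.$$
By the equation for $u$ and Korn's inequality, $(\mathcal A_\varepsilon+1)^{-1}f-w$ has energy norm $O(\sqrt\varepsilon)$.

Identity (14) holds for the local form as well, and its right side is now $O(\varepsilon)$ uniformly over $\|f\|\le1$. ∎
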